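\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title[The second weighted eigenvalue on spheres]{Maximization of the second weighted eigenvalue on spheres of dimensions three to six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem*{Theorem}{Theorem}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Vol}{Vol}
\begin{document}
\begin{abstract}
We maximize the second non-zero eigenvalue of the problem $\Delta u=\lambda\beta u$ on the round sphere $\mathbb{S}^m$ over densities $\beta$ of fixed mass. For $3\leqslant m\leqslant6$ we prove that the maximizer is unique up to rotation. It is proportional to the energy density of the rotationally symmetric harmonic map $\mathbb{S}^m\to\mathbb{S}^m$ of Bizo\'n and Chmaj that crosses the equator twice. As a consequence, we find the potentials of given mean that maximize the third eigenvalue of a Schr\"odinger operator on these spheres.
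\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $m$ and let $\Delta$ be its non-negative Laplace--Beltrami operator. To a real function $V\in L^1(M)$ we assign the quadratic form
$$
Q_V(u)=\int_M\left(|\nabla u|^2-Vu^2\right).
$$
Its index $\ind V$ is the supremum of the dimensions of subspaces of $C^\infty(M)$ on which $Q_V$ is negative definite. A {\em density} is a non-negative non-zero function $\beta\in L^1(M).$ The numbers
$$
\lambda_k(\beta)=\sup\{\lambda\,|\,\ind(\lambda\beta)\leqslant k\},\qquad k=0,1,2,\dots,
$$
are the variational eigenvalues of the problem $\Delta u=\lambda\beta u,$ starting from $\lambda_0=0.$

\begin{Definition}
We put
$$
\nu_k(M)=\sup_\beta\,\lambda_k(\beta)\int_M\beta
$$
and call a density maximal for $\lambda_k$ if it attains this supremum.
\end{Definition}

On a surface a density is a conformal factor, and $\nu_k$ is the supremum of the normalized Laplace eigenvalue in a conformal class. The equality $\nu_k(\mathbb{S}^2)=8\pi k$ is due to Hersch~\cite{Hersch} for $k=1,$ to Nadirashvili~\cite{Nadirashvili} and Petrides~\cite{Petrides} for $k=2,$ and to Karpukhin, Nadirashvili, Penskoi and Polterovich~\cite{KNPP} in general. For $k\geqslant2$ no smooth metric attains this value.

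For $m\geqslant3$ the numbers $\nu_k(M)$ are finite by the work of Grigor'yan, Netrusov and Yau~\cite{GNY}. Karpukhin and Stern~\cite{KS} related them to harmonic maps into spheres and obtained maximal densities for $\lambda_1$ in low dimensions. Vinokurov~\cite{Vinokurov} proved that for every $k$ the supremum is attained at the energy density of a harmonic map into a sphere, and that this map is smooth if $3\leqslant m\leqslant6.$

These existence theorems do not identify the map. For the unit sphere $\mathbb{S}^m,$ $m\geqslant3,$ the following answers are available.
\begin{enumerate}
\item The constant density is maximal for $\lambda_1,$ see~\cite{EI,KS}.
\item For $m\geqslant7$ Vinokurov~\cite{Vinokurov} found maximal densities for some of the higher eigenvalues. They come from singular equator maps, the simplest of which is the projection $\mathbb{S}^m\to\mathbb{S}^{m-1}$ along the meridians.
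\end{enumerate}
For $3\leqslant m\leqslant6$ the energy density of this projection has infinite index. To our knowledge, in these dimensions a maximal density on $\mathbb{S}^m$ has not been identified for any $k\geqslant2.$ We solve this problem for $k=2.$

Let us write the points of $\mathbb{S}^m$ other than the poles as
\begin{equation}\label{coordinates}
x=\left(\frac{\theta}{\cosh t},\tanh t\right),\qquad\theta\in\mathbb{S}^{m-1},\quad t\in\mathbb{R}.
\end{equation}
A map $\Phi_\psi(x)=(\cos\psi(t)\,\theta,\,\sin\psi(t))\in\mathbb{S}^m$ is harmonic if
\begin{equation}\label{ODE}
\psi''-(m-2)\tanh t\,\psi'+(m-1)\sin\psi\cos\psi=0.
\end{equation}
Bizo\'n and Chmaj~\cite{BC} proved that for $3\leqslant m\leqslant6$ this equation produces infinitely many smooth harmonic self-maps of $\mathbb{S}^m,$ see also the paper~\cite{CW} by Corlette and Wald. We need one of them.

\begin{Definition}
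A two-node solution is a solution $\psi:\mathbb{R}\to(-\frac\pi2,\frac\pi2)$ of equation~\eqref{ODE} that has exactly two zeroes and is positive between them.
\end{Definition}

\begin{Theorem}
Let $3\leqslant m\leqslant6.$ There is exactly one two-node solution $\psi_*,$ and the map $\Phi=\Phi_{\psi_*}$ is smooth on $\mathbb{S}^m.$ Put $V_*=|d\Phi|^2.$ Then $\ind V_*=2,$ and every $V\in L^1(\mathbb{S}^m)$ with $\ind V\leqslant2$ satisfies
\begin{equation}\label{main}
\int_{\mathbb{S}^m}V\leqslant\int_{\mathbb{S}^m}V_*,
\end{equation}
with equality if and only if $V=V_*\circ R$ for a rotation $R.$ In particular,
$$
\nu_2(\mathbb{S}^m)=\int_{\mathbb{S}^m}|d\Phi|^2,
$$
and the densities maximal for $\lambda_2$ are exactly the positive multiples of $V_*\circ R.$
\end{Theorem}

Two features of this statement deserve mention.
\begin{enumerate}
\item The function $V$ may change sign, and it is not assumed to have any symmetry.
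\item In contrast with $\mathbb{S}^2$ and with the equator maps in dimensions $m\geqslant7,$ the maximal density neither degenerates nor has singular points.
\end{enumerate}

The main step is to show that every potential of index at most two and positive mean has a distinguished conformal axis. Averaging around this axis makes the problem one-dimensional, and the resulting problem is solved without an explicit formula for $\psi_*.$ The choice of the axis is a balancing argument of the kind introduced by Hersch~\cite{Hersch}. The other borrowed techniques are credited where they appear.

Section~\ref{map} is devoted to equation~\eqref{ODE} and to a max-min characterization of $\psi_*.$ The axis is constructed in Section~\ref{axes}. Section~\ref{proof-section} contains the eigenvalue count, the proof of the Theorem and its consequences. From now on $3\leqslant m\leqslant6.$

\section{The harmonic map $\Phi$}\label{map}

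\subsection{Rotationally symmetric harmonic maps}

In the coordinates~\eqref{coordinates} the round metric is $\cosh^{-2}t\,(dt^2+d\theta^2).$ Put
$$
w(t)=\cosh^{2-m}t,\qquad\omega=\Vol(\mathbb{S}^{m-1}).
$$
Then $\int|d\Phi_\psi|^2=\omega E(\psi),$ where
$$
E(\psi)=\int_{\mathbb{R}}\left(\psi'^2+(m-1)\cos^2\psi\right)w\,dt.
$$
The Euler--Lagrange equation $(w\psi')'+(m-1)w\sin\psi\cos\psi=0$ of this functional is equation~\eqref{ODE}. It is invariant under $\psi\mapsto-\psi$ and under $t\mapsto-t.$

We shall repeatedly use two elementary facts. The zeroes of a non-trivial solution are simple. A critical point of a solution at which $0<|\psi|<\frac\pi2$ is a strict local maximum of $|\psi|.$

\begin{Proposition}\label{limit}
Let $\psi$ be a solution of~\eqref{ODE} with values in $(0,\frac\pi2)$ on a half-line. Then $\psi\to\frac\pi2$ and $\psi'\to0$ at the infinite end, and $\psi'$ does not vanish on the half-line.
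\end{Proposition}

\noindent{\bf Proof.} By symmetry we may consider the end $+\infty.$ The function
$$
h=\psi'^2-(m-1)\cos^2\psi
$$
satisfies $h'=2(m-2)\tanh t\,\psi'^2,$ so it does not decrease for $t\geqslant0.$ If $h$ were positive at such a point, then $|\psi'|$ would stay away from zero afterwards and $\psi$ would be unbounded. Hence $h\leqslant0$ for large $t.$ Therefore $\psi'$ and $\psi''$ are bounded and $\int^\infty\psi'^2dt<\infty,$ which gives $\psi'\to0.$

All critical points of $\psi$ are strict local maxima, so there is at most one of them and $\psi$ has a limit. By equation~\eqref{ODE} this limit is $0$ or $\frac\pi2.$ In the first case the non-decreasing function $h\geqslant1-m$ tends to $1-m.$ This forces $\psi\equiv0$ for large $t,$ which is excluded. Thus the limit is $\frac\pi2.$ Since $\psi$ would decrease after a critical point, it has none. $\Box$

The next statement is the standard comparison principle for sublinear equations, cf.~\cite{BO}.

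\begin{Proposition}\label{comparison}
There are no solutions $\psi,\tilde\psi$ of~\eqref{ODE} such that $0<\tilde\psi<\psi<\frac\pi2$ on a non-empty open interval, bounded or not, and $\psi=\tilde\psi$ at its finite endpoints.
\end{Proposition}

\noindent{\bf Proof.} The function $q(z)=\frac{\sin z\cos z}{z}$ strictly decreases on $(0,\frac\pi2).$ Hence the Wronskian $W=w(\psi'\tilde\psi-\psi\tilde\psi')$ satisfies
$$
W'=(m-1)w\psi\tilde\psi\,\bigl(q(\tilde\psi)-q(\psi)\bigr)>0.
$$
On the other hand, $W\geqslant0$ at a finite left endpoint, $W\leqslant0$ at a finite right endpoint, and $W\to0$ at an infinite endpoint by Proposition~\ref{limit}. This is a contradiction. $\Box$

In particular, on a given interval there is at most one solution that takes values in $(0,\frac\pi2)$ and vanishes at the finite endpoints.

\subsection{Uniqueness of the two-node solution}

By Proposition~\ref{limit} and the facts preceding it, a two-node solution increases with positive derivative from $-\frac\pi2$ to its maximum and then decreases to $-\frac\pi2.$

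\begin{Proposition}\label{uniqueness}
There is at most one two-node solution, and it is an even function.
\end{Proposition}

\noindent{\bf Proof.} Let $\psi,\tilde\psi$ be two-node solutions with zeroes $t_1<t_2$ and $\tilde t_1<\tilde t_2$ and with maximal values $b,\tilde b.$ If $\tilde t_1=t_1,$ they coincide on $(-\infty,t_1)$ by Proposition~\ref{comparison}, and hence everywhere. We claim that
\begin{equation}\label{monotone}
\tilde t_1<t_1\quad\Longrightarrow\quad\tilde b<b.
\end{equation}

Let $\tilde t_1<t_1.$ Proposition~\ref{comparison}, applied to $-\psi$ and $-\tilde\psi,$ gives $\tilde\psi\geqslant\psi$ on $(-\infty,\tilde t_1].$ The inequality is strict because the graphs of distinct solutions cannot be tangent. Denote by $\tau(z)$ and $\tilde\tau(z)$ the functions inverse to the increasing branches of $\psi$ and $\tilde\psi.$ We have shown that $\tilde\tau<\tau$ on $(-\frac\pi2,0].$ Let $z_1\in(0,\min(b,\tilde b)]$ be the largest number such that $\tilde\tau<\tau$ on $(-\frac\pi2,z_1).$

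Put $p=\psi'\circ\tau,$ $\tilde p=\tilde\psi'\circ\tilde\tau$ and $y=p^2-\tilde p^2.$ Equation~\eqref{ODE} gives
\begin{equation}\label{phase}
\frac{dy}{dz}=2(m-2)\left((\tanh\tau-\tanh\tilde\tau)\,p+\frac{\tanh\tilde\tau}{p+\tilde p}\,y\right).
\end{equation}
Choose $z_0<0$ with $\tilde\tau(z_0)<0.$ On $(-\frac\pi2,z_0]$ the inequality $y\leqslant0$ implies $\frac{dy}{dz}>0.$ So if $y(z_0)\leqslant0,$ then $y$ is negative and increasing on $(-\frac\pi2,z_0).$ This is impossible, since $y\to0$ as $z\to-\frac\pi2.$ Thus $y(z_0)>0.$ On $(z_0,z_1)$ formula~\eqref{phase} implies $\frac{dy}{dz}\geqslant-2(m-2)\frac{|y|}{p},$ and
$$
\int_{z_0}^{z_1}\frac{dz}{p}=\tau(z_1)-\tau(z_0)<\infty.
$$
By Gronwall's inequality $y(z_1)>0.$ Hence $p(z_1)>\tilde p(z_1)\geqslant0,$ and so $z_1<b.$

If $z_1=\tilde b,$ the claim follows. Otherwise the two increasing branches meet at the positive height $z_1,$ and $\psi>\tilde\psi$ just after the meeting point. By Proposition~\ref{comparison} this inequality persists as long as $\tilde\psi>0.$ In particular, it holds at the maximum point of $\tilde\psi.$ This proves~\eqref{monotone}.

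The two-node solutions $\psi(t)$ and $\psi(-t)$ have the same maximal value. By~\eqref{monotone} they have the same first zero, so $\psi$ is even. Finally, let $\psi,\tilde\psi$ be even and $\tilde t_1<t_1.$ Then $\psi(0)>\tilde\psi(0)$ by~\eqref{monotone}, while $\psi<\tilde\psi$ at the points $\pm t_1$ and $\tilde\psi>0$ between them. This contradicts Proposition~\ref{comparison}. $\Box$

\subsection{A max-min characterization}

We now glue together solutions of Dirichlet problems and optimize the gluing points, following the method of Nehari~\cite{Nehari}. For a finite set $Z\subset\mathbb{R}$ put
$$
\mathcal{E}(Z)=\inf\{E(\psi)\,|\,\psi\in H^1_{\mathrm{loc}}(\mathbb{R}),\ \psi|_Z=0\}.
$$
The infimum $\mathcal{E}(\varnothing)=0$ is attained at $\psi_\varnothing\equiv\frac\pi2.$

\begin{Proposition}\label{minimizer}
For $Z\ne\varnothing$ there is a unique minimizer $\psi_Z$ with values in $[0,\frac\pi2].$ It is Lipschitz, takes values in $[0,\frac\pi2),$ solves~\eqref{ODE} outside $Z,$ and is positive on the two unbounded components of $\mathbb{R}\setminus Z.$ Every minimizing sequence with values in $[0,\frac\pi2]$ converges to $\psi_Z$ locally uniformly, and the derivatives converge in $L^2(w\,dt).$
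\end{Proposition}

\noindent{\bf Proof.} Replacing $\psi$ by $\arcsin|\sin\psi|$ does not change the energy, so there is a minimizing sequence with values in $[0,\frac\pi2].$ Any such sequence has a subsequence converging locally uniformly, with derivatives converging weakly in $L^2(w\,dt).$ The integrals of $w\cos^2\psi$ converge by dominated convergence. Thus the limit is a minimizer and the norms of the derivatives converge, so the derivatives converge strongly.

A minimizer solves~\eqref{ODE} on each component $I$ of $\mathbb{R}\setminus Z.$ By uniqueness for the Cauchy problem, on $I$ it either vanishes identically or takes values in $(0,\frac\pi2).$ By Proposition~\ref{comparison} there is at most one solution of the second kind with zero boundary values. If it exists, then integration by parts gives
$$
\int_I\psi'^2w\,dt=(m-1)\int_I\psi\sin\psi\cos\psi\,w\,dt<(m-1)\int_I\sin^2\psi\,w\,dt,
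$$
so it has smaller energy on $I$ than the zero function. This proves uniqueness, and with it the convergence of the whole sequence. The Lipschitz property follows from Proposition~\ref{limit}.

It remains to show that the zero function is not a minimizer on a half-line $I.$ Put $a=\frac{m-2}2.$ For $\chi\in C_c^\infty(I)$ and $\varphi=w^{-1/2}\chi$ we have
$$
\int\left(\varphi'^2-(m-1)\varphi^2\right)w\,dt=\int\left(\chi'^2+\Bigl(a^2\tanh^2t-\frac{a}{\cosh^2t}-(m-1)\Bigr)\chi^2\right)dt.
$$
Since $a^2<m-1$ for $3\leqslant m\leqslant6,$ the right-hand side is negative if $\chi$ varies slowly enough. Then $E(\varepsilon\varphi)<E(0)$ for small $\varepsilon\ne0.$ $\Box$

\begin{Proposition}\label{maxmin}
The two-node solution $\psi_*$ exists. If $Z$ has at most two points, then
$$
\mathcal{E}(Z)\leqslant E(\psi_*),
$$
and in the case of equality $\psi_Z=|\psi_*|.$
\end{Proposition}

\noindent{\bf Proof.} Let $Z_j=\{a_j,b_j\},$ $a_j\leqslant b_j,$ be a maximizing sequence for $\mathcal{E}$ among sets of at most two points. We may assume that $a_j$ and $b_j$ converge in $[-\infty,+\infty].$ Let $Z$ be the set of their finite limits. The function
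$$
(\psi_Z-\delta)_+\cdot\min\bigl(1,(\delta^{-1}-|t|)_+\bigr)
$$
vanishes on $Z_j$ for large $j,$ and its energy tends to $\mathcal{E}(Z)$ as $\delta\to0+.$ Hence the supremum is attained at $Z.$

Let now $Z$ be any maximizing set. It is not empty, since the supremum is positive. It is not a single point either, because by Proposition~\ref{minimizer} adding a second point strictly increases $\mathcal{E}.$ So $Z$ has two points.

Fix $\chi\in C_c^\infty(\mathbb{R})$ and put $T_\varepsilon(t)=t+\varepsilon\chi(t).$ A change of variable gives, uniformly in $\varphi,$
\begin{gather*}
E(\varphi\circ T_\varepsilon^{-1})=E(\varphi)+\varepsilon D(\varphi)+O(\varepsilon^2)E(\varphi),\\
D(\varphi)=\int\Bigl(\bigl(\varphi'^2+(m-1)\cos^2\varphi\bigr)w'\chi-\bigl(\varphi'^2-(m-1)\cos^2\varphi\bigr)w\chi'\Bigr)dt.
\end{gather*}
The functions $\varphi_\varepsilon=\psi_{T_\varepsilon(Z)}\circ T_\varepsilon$ vanish on $Z,$ and
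$$
E(\varphi_\varepsilon\circ T_\varepsilon^{-1})=\mathcal{E}(T_\varepsilon(Z))\leqslant\mathcal{E}(Z)\leqslant E(\varphi_\varepsilon).
$$
As $|D|\leqslant CE,$ it follows that $E(\varphi_\varepsilon)\to\mathcal{E}(Z)$ and $\varepsilon D(\varphi_\varepsilon)\leqslant C\varepsilon^2.$ By Proposition~\ref{minimizer}, $D(\varphi_\varepsilon)\to D(\psi_Z).$ Taking both signs of $\varepsilon,$ we obtain $D(\psi_Z)=0.$

Since $\chi$ is arbitrary, the function $w\bigl(\psi_Z'^2-(m-1)\cos^2\psi_Z\bigr)$ has a locally integrable distributional derivative. Thus $|\psi_Z'|$ is continuous across $Z.$ It is non-zero on $Z,$ because $\psi_Z$ is non-trivial on the two half-lines. Consequently $\psi_Z$ is positive on the bounded component as well. Changing the sign of $\psi_Z$ on the half-lines, we get a $C^1$ function, which is a two-node solution with energy $\mathcal{E}(Z).$ By Proposition~\ref{uniqueness} it does not depend on the maximizing set. $\Box$

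Put $U=\psi_*'^2+(m-1)\cos^2\psi_*,$ so that $V_*=U\cosh^2t.$ Equation~\eqref{ODE} implies
\begin{gather}
-\bigl(w(\sin\psi_*)'\bigr)'=wU\sin\psi_*,\label{l0}\\
-\bigl(w(\cos\psi_*)'\bigr)'+(m-1)w\cos\psi_*=wU\cos\psi_*.\label{l1}
\end{gather}
This means that $\Delta\Phi=V_*\Phi$ away from the poles. The map $\Phi$ has finite energy and points have zero capacity, so the equation holds weakly on the whole sphere. By Proposition~\ref{limit}, $\Phi$ is continuous. Since continuous weakly harmonic maps are smooth, see e.g.~\cite{Jost}, both $\Phi$ and $V_*$ are smooth.

\section{Conformal axes and potentials of index at most two}\label{axes}

It is convenient to consider $Q_V$ on the space $\mathcal{D}=H^1(\mathbb{S}^m)\cap L^\infty(\mathbb{S}^m).$ Each element of $\mathcal{D}$ is a limit, in $H^1$ and almost everywhere, of uniformly bounded smooth functions. So the index of $Q_V$ on $\mathcal{D}$ is still $\ind V.$ For a function with values in a Euclidean space, $Q_V$ denotes the sum over its components in an orthonormal basis. By $\mathcal{L}$ we denote the space of bounded Lipschitz functions on $\mathbb{R}.$

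Equip $\mathbb{R}^{m+2}$ with the form $\langle X,Y\rangle=-X_0Y_0+X_1Y_1+\dots+X_{m+1}Y_{m+1}$ and put $e=(1,0,\dots,0).$ The map $x\mapsto\hat x=(1,x)$ embeds $\mathbb{S}^m$ isometrically into the light cone. Let $\Gr$ be the Grassmannian of two-dimensional subspaces of $\mathbb{R}^{m+2}.$

\begin{Definition}
An axis is a plane $L\in\Gr$ containing a timelike vector. The open set of all axes is denoted by $\mathcal{A}.$
\end{Definition}

For an axis $L$ the orthogonal complement $L^\perp$ is a Euclidean space of dimension $m.$ Write
$$
e=\cosh s\,e_0+\sinh s\,\xi,\qquad s=s(L)\geqslant0,
$$
with unit vectors $e_0\in L$ and $\xi\in L^\perp.$ If $s=0,$ the choice of $\xi$ is irrelevant. Axes correspond to geodesics of the hyperbolic space, and $s$ is the distance from the geodesic to the point $e.$ In particular, the sets $\{s\leqslant c\}\subset\mathcal{A}$ are compact.

Complete $e_0$ to an orthonormal basis $e_0,e_1$ of $L.$ Except for the two points with $\hat x\in L,$ every $x\in\mathbb{S}^m$ has a unique representation
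$$
\hat x=r\,(\cosh t\,e_0+\sinh t\,e_1+\theta),\qquad r>0,\quad\theta\in L^\perp,\quad|\theta|=1.
$$
We write $t=t_L(x)$ and $\theta=\theta_L(x).$ The function $t_L$ is defined up to a sign, which can be chosen locally continuously in $L.$ Since $\langle\hat x,e\rangle=-1,$ the round metric equals
\begin{equation}\label{r}
r^2(dt^2+d\theta^2),\qquad r=\frac1{\cosh s\cosh t-\sinh s\,\langle\theta,\xi\rangle}.
\end{equation}
For $s=0$ we recover the coordinates~\eqref{coordinates} up to a rotation. Let $w_s(t)$ be the mean value of $r^{m-2}$ over $\theta.$

\begin{Proposition}\label{weights}
We have $w_0=w,$ and $w_s<w$ everywhere if $s>0.$ Moreover, $\int w_s\,dt\to0$ as $s\to\infty.$
\end{Proposition}

\noindent{\bf Proof.} Put $A=\sqrt{1+\cosh^2s\sinh^2t}\geqslant\cosh t.$ There is $\eta\geqslant0$ such that $\cosh s\cosh t=A\cosh\eta$ and $\sinh s=A\sinh\eta.$ Then $r=\kappa/A,$ where
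$$
\kappa=(\cosh\eta-\sinh\eta\,\langle\theta,\xi\rangle)^{-1}
$$
is the conformal factor of a M\"obius transformation of $\mathbb{S}^{m-1}.$ The mean of the Jacobian $\kappa^{m-1}$ is $1.$ By H\"older's inequality the mean of $\kappa^{m-2}$ is at most $1,$ and it is less than $1$ if $s>0.$ Hence $w_s\leqslant A^{2-m}\leqslant w,$ and the first inequality is strict for $s>0.$ The last statement follows by dominated convergence, since $A\to\infty$ for $t\ne0.$ $\Box$

It follows that for $\varphi,\rho\in\mathcal{L}$ the function $\varphi(t_L)$ and the components of $\rho(t_L)\theta_L$ belong to $\mathcal{D},$ and
\begin{gather}
Q_V(\varphi(t_L))=\omega\int\varphi'^2w_s\,dt-\int V\varphi(t_L)^2,\label{Q0}\\
Q_V(\rho(t_L)\theta_L)=\omega\int\left(\rho'^2+(m-1)\rho^2\right)w_s\,dt-\int V\rho(t_L)^2.\label{Q1}
\end{gather}

The following topological fact is classical. It is used, for example, in the proof of the center transversal theorem~\cite{ZV}.

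\begin{Proposition}\label{grassmann}
For any continuous maps $y_0,y_1:\Gr\to\mathbb{R}^{m+2}$ there is a plane $L$ containing both $y_0(L)$ and $y_1(L).$
\end{Proposition}

\noindent{\bf Proof.} The pair $(y_0,y_1)$ defines a section of the bundle with fibre $(\mathbb{R}^{m+2}/L)^2.$ The rank $2m$ of this bundle equals the dimension of the closed manifold $\Gr.$ The section defined by two constant independent vectors vanishes only at their span, and this zero is transversal. Hence the mod $2$ Euler number is non-zero and every section has a zero. $\Box$

\begin{Proposition}\label{axis}
Let $V\in L^1(\mathbb{S}^m),$ $\int V>0$ and $\ind V\leqslant2.$ Then there is an axis $L$ such that
$$
Q_V(\rho(t_L)\theta_L)\geqslant0\quad\text{for all }\rho\in\mathcal{L}.
$$
\end{Proposition}

\noindent{\bf Proof.} We have $Q_V(1)<0.$ Among the subspaces of $C^\infty(\mathbb{S}^m)$ that contain $1$ and on which $Q_V$ is negative definite, choose one of the largest dimension. It is spanned by $1$ and a function $v,$ possibly $v=0.$ Put $f=\Delta v-Vv\in L^1.$ By maximality and approximation,
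\begin{equation}\label{orthogonal}
u\in\mathcal{D},\quad\int uV=\int uf=0\quad\Longrightarrow\quad Q_V(u)\geqslant0.
\end{equation}

Let us first examine the axes with large $s.$ By~\eqref{r}, for $\delta>0$ we have $r\leqslant(\delta\sinh s)^{-1}$ on the set where $\langle\theta_L,\xi\rangle\leqslant1-\delta.$ So the volume of this set is at most $(\delta\sinh s)^{-2}\omega\int w\,dt.$ Therefore $\int V\langle\theta_L,\xi\rangle\to\int V$ uniformly as $s\to\infty.$ Together with Proposition~\ref{weights} and formula~\eqref{Q1}, this gives a number $s_0>0$ such that
\begin{equation}\label{far}
Q_V(\theta_L)<0\quad\text{and}\quad\int V\langle\theta_L,\xi\rangle>0\quad\text{if }s(L)\geqslant s_0.
\end{equation}

Suppose that the Proposition is false. Then for every axis some $\rho\in\mathcal{L}$ makes expression~\eqref{Q1} negative. By dominated convergence the same $\rho$ works for all nearby axes. Cover the compact set $\{s\leqslant s_0\}$ by finitely many such neighbourhoods $O_1,\dots,O_N\subset\{s<s_0+1\},$ each with a choice of the sign of $t_L$ and a function $\rho_j.$ Add the set $O_0=\{s>s_0\}$ with $\rho_0\equiv1.$ Let $\{\zeta_j\}$ be a partition of unity on $\mathcal{A}$ subordinate to this cover, and put
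$$
u_L=\Bigl(\sum_{j=0}^N\zeta_j(L)\rho_j(t_L)^2\Bigr)^{1/2}\theta_L.
$$
The derivative of the length of a vector function does not exceed the length of its derivative in absolute value. So formula~\eqref{Q1} gives
\begin{equation}\label{negative}
Q_V(u_L)\leqslant\sum_j\zeta_j(L)\,Q_V(\rho_j(t_L)\theta_L)<0\qquad\text{for all }L\in\mathcal{A}.
\end{equation}
Also $u_L=\theta_L$ if $s\geqslant s_0+1.$ By dominated convergence the vectors $\int u_LV$ and $\int u_Lf,$ which lie in $L^\perp,$ depend continuously on $L\in\mathcal{A}.$

Let $\chi:\Gr\to[0,1]$ be a continuous function with compact support in $\mathcal{A}$ that equals $1$ on $\{s\leqslant s_0+1\}.$ Apply Proposition~\ref{grassmann} to the maps
$$
y_0(L)=\chi(L)\int u_LV+(1-\chi(L))\,e,\qquad y_1(L)=\chi(L)\int u_Lf,
$$
and let $L$ be the resulting plane. It is an axis, since otherwise it would contain the timelike vector $y_0(L)=e.$ If $s(L)\geqslant s_0+1,$ then by~\eqref{far}
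$$
\langle y_0(L),\xi\rangle=\chi(L)\int V\langle\theta_L,\xi\rangle+(1-\chi(L))\sinh s>0,
$$
which is incompatible with $y_0(L)\in L.$ Thus $\chi(L)=1,$ and both $y_0(L)$ and $y_1(L)$ belong to $L\cap L^\perp=\{0\}.$ Applying~\eqref{orthogonal} to the components of $u_L,$ we get $Q_V(u_L)\geqslant0.$ This contradicts~\eqref{negative}. $\Box$

\section{Proof of the Theorem and its corollaries}\label{proof-section}

\subsection{Two applications of Sturm theory}

Let $I$ be an open interval and let $\varphi\in\mathcal{L}$ vanish outside $I.$ Truncating and cutting off as in the proof of Proposition~\ref{maxmin}, we can approximate $\varphi$ by functions with compact support in $I.$ The convergence is bounded and pointwise, and the derivatives converge in $L^2(w\,dt).$ Thus the non-negativity of the forms below needs to be checked only on compactly supported functions.

We first count the negative eigenvalues of $\Delta-V_*.$ We separate the variables and read off the answer from the zeroes of the components of $\Phi,$ as Penskoi~\cite{Penskoi} did for the Otsuki tori.

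\begin{Proposition}\label{index}
We have $\ind V_*=2.$ Moreover, $Q_{V_*}$ is negative definite on a two-dimensional space of functions $\varphi(t),$ $\varphi\in\mathcal{L}.$
\end{Proposition}

\noindent{\bf Proof.} Expansion in spherical harmonics in $\theta$ splits $Q_{V_*}$ into the forms
$$
q_l(\varphi)=\int\left(\varphi'^2+l(l+m-2)\varphi^2-U\varphi^2\right)w\,dt,\qquad l=0,1,2,\dots,
$$
and $q_0$ occurs once. If the corresponding linear equation has a solution $g$ without zeroes on an interval, then for $\varphi$ compactly supported in this interval
$$
q_l(\varphi)=\int g^2\bigl((\varphi/g)'\bigr)^2w\,dt\geqslant0.
$$
By~\eqref{l1} this applies to $l=1$ and $g=\cos\psi_*$ on the whole line. Hence $q_l\geqslant q_1\geqslant0$ for $l\geqslant1.$ By~\eqref{l0} it applies to $l=0$ and $g=\sin\psi_*$ on each of the three nodal intervals of $\psi_*.$ So $q_0\geqslant0$ on the functions vanishing at the two zeroes of $\psi_*,$ and $\ind V_*\leqslant2.$

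The restrictions of $\sin\psi_*$ to the nodal intervals, extended by zero, span a three-dimensional subspace $F\subset\mathcal{L}$ on which $q_0$ vanishes. Suppose that $q_0$ is not negative definite on any plane in $\mathcal{L}.$ Since $q_0(1)<0,$ the form $q_0$ is then non-negative on the $q_0$-orthogonal complement of the constants. This complement meets $F$ in a space of dimension at least two. By the Cauchy--Schwarz inequality, the elements of the intersection are $q_0$-orthogonal to all of $\mathcal{L}.$ They therefore solve the linear equation and are of class $C^1.$ But the only $C^1$ functions in $F$ are the multiples of $\sin\psi_*,$ a contradiction. $\Box$

\begin{Proposition}\label{splitting}
Let $V\in L^1(\mathbb{S}^m),$ $\ind V\leqslant2,$ and let $L$ be an axis. There is a set $Z\subset\mathbb{R}$ of at most two points such that $Q_V(\varphi(t_L))\geqslant0$ for all $\varphi\in\mathcal{L}$ vanishing on $Z.$
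\end{Proposition}

\noindent{\bf Proof.} Call an open interval stable if the form~\eqref{Q0} is non-negative on the functions of $\mathcal{L}$ with compact support in it. The empty interval is stable, and so is an increasing union of stable intervals. Let $t_1\in[-\infty,+\infty]$ be the largest value for which $(-\infty,t_1)$ is stable. Let $t_2\in[t_1,+\infty]$ be the largest value for which $(t_1,t_2)$ is stable.

Suppose that $(t_2,+\infty)$ is not stable. Take a compactly supported function in this interval that makes the form negative, and let $c>t_2$ be the least point of its support. The interval $(t_1,c)$ is not stable, so it carries a second such function. Let $c'>t_1$ be the least point of its support. Then $(-\infty,c')$ carries a third such function. The three supports are disjoint, which gives $\ind V\geqslant3.$

Hence all three intervals are stable, and we can take $Z=\{t_1,t_2\}\cap\mathbb{R}.$ $\Box$

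\subsection{Proof of the Theorem}

The statements about $\psi_*,$ $\Phi$ and $\ind V_*$ were proved in Section~\ref{map} and Proposition~\ref{index}.

Let $\ind V\leqslant2.$ We may assume that $\int V>0.$ Take the axis $L$ from Proposition~\ref{axis}, the set $Z$ from Proposition~\ref{splitting}, and put $\psi=\psi_Z.$ The functions $\cos\psi$ and $\sin\psi$ belong to $\mathcal{L},$ and the second one vanishes on $Z.$ Thus
\begin{equation}\label{two}
Q_V(\cos\psi(t_L)\,\theta_L)\geqslant0,\qquad Q_V(\sin\psi(t_L))\geqslant0.
\end{equation}
Adding these inequalities and using Propositions~\ref{weights} and~\ref{maxmin}, we obtain
$$
\int V\leqslant\omega\int\left(\psi'^2+(m-1)\cos^2\psi\right)w_s\,dt\leqslant\omega\,\mathcal{E}(Z)\leqslant\omega E(\psi_*)=\int V_*.
$$
This is inequality~\eqref{main}.

Suppose that equality holds. Then $\psi=|\psi_*|$ by Proposition~\ref{maxmin}, $s=0$ by Proposition~\ref{weights}, and both inequalities~\eqref{two} are equalities. After a rotation we may assume that $t_L$ and $\theta_L$ are the coordinates~\eqref{coordinates}.

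The form $\rho\mapsto Q_V(\rho(t)\theta)$ is non-negative on $\mathcal{L}$ and vanishes at $\cos\psi_*.$ Hence $\cos\psi_*$ lies in its kernel. By~\eqref{l1} the same is true with $V_*$ in place of $V.$ Subtracting, we get
$$
\int(V-V_*)\cos\psi_*(t)\,\rho(t)=0\qquad\text{for all }\rho\in\mathcal{L}.
$$
Since $\cos\psi_*>0,$ the function $V-V_*$ has zero mean on almost every parallel. So $Q_V$ and $Q_{V_*}$ coincide on functions of $t.$

By Proposition~\ref{index} there is a plane $P$ of functions of $t$ on which $Q_V$ is negative definite. Since $\ind V\leqslant2,$ the form $Q_V$ is non-negative on the $Q_V$-orthogonal complement of $P$ in $\mathcal{D}.$ By~\eqref{l0} the function $u=\sin\psi_*(t)$ belongs to this complement and $Q_V(u)=0.$ By the Cauchy--Schwarz inequality $u$ is $Q_V$-orthogonal to all of $\mathcal{D}.$ Thus $Vu=\Delta u=V_*u.$ As $u\ne0$ almost everywhere, $V=V_*.$ Conversely, every rotation of $V_*$ gives equality in~\eqref{main}.

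Finally, for a density $\beta$ we have $\ind(\lambda_2(\beta)\beta)\leqslant2.$ Hence $\lambda_2(\beta)\int\beta\leqslant\int V_*,$ and equality implies $\lambda_2(\beta)\beta=V_*\circ R.$ By Proposition~\ref{index}, $\lambda_2(V_*)\geqslant1.$ So equality does hold for the positive multiples of $V_*\circ R.$ $\Box$

\subsection{Corollaries and remarks}

Let $c_m=\nu_2(\mathbb{S}^m)/\Vol(\mathbb{S}^m)$ be the mean value of $V_*.$

\begin{Proposition}
We have
$$
m<c_m<\frac{(m-1)^2}{m-2}.
$$
\end{Proposition}

\noindent{\bf Proof.} The constant potential $V=m$ has index one. It is therefore not a rotation of $V_*,$ and inequality~\eqref{main} is strict for it. Next, Propositions~\ref{minimizer} and~\ref{maxmin} give $E(\psi_*)<E(0)=(m-1)\int w\,dt,$ while
$$
\Vol(\mathbb{S}^m)=\omega\int\cosh^{-m}t\,dt=\frac{m-2}{m-1}\,\omega\int w\,dt.\qquad\Box
$$

For a bounded potential $q$ let $\mu_0(q)<\mu_1(q)\leqslant\mu_2(q)\leqslant\dots$ be the eigenvalues of $\Delta+q$ on $\mathbb{S}^m,$ and let $\bar q$ be the mean value of $q.$ The constant potential maximizes $\mu_1$ for given $\bar q,$ see~\cite{EI}. For the next eigenvalue the answer is different.

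\begin{Proposition}
Every $q\in L^\infty(\mathbb{S}^m)$ satisfies
$$
\mu_2(q)\leqslant\bar q+c_m.
$$
Equality holds if and only if $q=c-V_*\circ R$ for a constant $c$ and a rotation $R.$
\end{Proposition}

\noindent{\bf Proof.} The inequality and the necessity of the condition follow from the Theorem applied to $V=\mu_2(q)-q.$ Conversely, the operator $\Delta-V_*$ has two negative eigenvalues and a non-trivial kernel, so $\mu_2(c-V_*\circ R)=c.$ $\Box$

Our argument does not determine $\nu_k(\mathbb{S}^m)$ for $k\geqslant3.$ The manifold of axes has dimension $2m,$ which is exactly what is needed to make the $m$ components of $\rho(t_L)\theta_L$ orthogonal to two functions, and there is no room for a third.

\end{document}
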